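\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{$\dim_H(M\setminus L)\geq\frac12\dim_H(M)$ near $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ and $M$ be the Lagrange and Markov spectra. Erazo, Lima, Matheus, Moreira and Vieira proved that the Hausdorff dimension of $(M\setminus L)\cap(3,3+\eps)$ is asymptotically at least half that of $M\cap(3,3+\eps)$, and asked whether it is exactly half.

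We prove that it is at least half for every small $\eps$, with no error term, and that it exceeds half by at most $O(\log|\log\eps|/|\log\eps|^2)$. In particular, their lower bound is an asymptotic equality. Our lower bound holds in every interval near $3$ on which the dimension function of the spectra is not constant. It comes from a construction of uniquely represented points in sums of Cantor sets. The upper bound comes from the combinatorics of almost balanced words.
\end{abstract}
\maketitle

\section{Introduction}

The Lagrange spectrum $L$ is the set of finite values of $\limsup_{q\to\infty}(q\min_p|q\alpha-p|)^{-1}$ for irrational $\alpha$. The Markov spectrum $M$ is the set of finite values of $(\inf_{\ZZ^2\setminus\{0\}}|f|)^{-1}$ for real binary quadratic forms $f$ of discriminant $1$. By Markov's theorem, the two sets agree below $3$. Erazo, Lima, Matheus, Moreira and Vieira \cite{ELMMV} proved that they differ in every interval $(3,3+\eps)$. They asked \cite[Question 1.4]{ELMMV} whether
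\begin{equation}\label{eq:question}
\dim_H((M\setminus L)\cap(3,3+\eps))=\tfrac12\dim_H(M\cap(3,3+\eps))
\end{equation}
for all small $\eps$. We prove one of the two inequalities exactly, and the other up to a small error.

\begin{theorem}\label{thm:main}
There are $\eps_0,C>0$ such that, for every $0<\eps<\eps_0$,
\[
0\le\dim_H((M\setminus L)\cap(3,3+\eps))-\tfrac12\dim_H(M\cap(3,3+\eps))\le C\,\frac{\log|\log\eps|}{|\log\eps|^2}.
\]
\end{theorem}

\subsection{Continued fractions and the two spectra}
The \emph{value} of the position $i$ in a bi-infinite sequence $\theta$ of positive integers is
\[
\lambda_i(\theta)=[\theta_i;\theta_{i+1},\dots]+[0;\theta_{i-1},\theta_{i-2},\dots],
\]
and the \emph{Markov value} of $\theta$ is $m(\theta)=\sup_i\lambda_i(\theta)$. The set $M$ consists of the finite Markov values, and each of them is $m(\theta)=\lambda_0(\theta)$ for some $\theta$. The set $L$ is the closure of the set of Markov values of periodic sequences. We refer to \cite{CF} for these facts, and for the first points of $M\setminus L$, which were found by Freiman.

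\subsection{Dimension of $M\setminus L$ close to $3$}
Moreira \cite{Mo} proved that $d(t)=\dim_H(M\cap(-\infty,t))$ is continuous and equals $\dim_H(L\cap(-\infty,t))$. Erazo, Guti\'errez-Romo, Moreira and Roma\~na \cite{EGMR} showed that
\begin{equation}\label{eq:egmr}
\tfrac12 d(3+\eps)=\frac{W(e^{c_0}|\log\eps|)}{|\log\eps|}+O\left(\frac{\log|\log\eps|}{|\log\eps|^2}\right),
\end{equation}
where $W$ is Lambert's function and $c_0=-\log\log\frac{3+\sqrt5}{2}$. The main theorem of \cite{ELMMV} bounds the left side of \eqref{eq:question} from below by the right side of \eqref{eq:egmr}. In the other direction, Moreira and Villamil \cite{MV} obtained the upper bound
\[
\frac{\log|\log\eps|-\log\log|\log\eps|+C}{|\log\eps|},
\]
which exceeds $\frac12d(3+\eps)$ by $O(1/|\log\eps|)$. Theorem \ref{thm:main} closes the gap between these two estimates.

\begin{corollary}
As $\eps\to0$,
\[
\dim_H((M\setminus L)\cap(3,3+\eps))=\frac{W(e^{c_0}|\log\eps|)}{|\log\eps|}+O\left(\frac{\log|\log\eps|}{|\log\eps|^2}\right).
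\]
\end{corollary}

The lower bound in Theorem \ref{thm:main} is the case $t_0=3$ of a local statement.

\begin{theorem}\label{thm:local}
If $3\le t_0<t_1<3+\eps_0$ and $d(t_0)<d(t_1)$, then
\[
\dim_H((M\setminus L)\cap(t_0,t_1))\ge\tfrac12d(t_1).
\]
\end{theorem}

\begin{remark}
We do not settle \eqref{eq:question}. Our proof shows that it would follow if the sets in Corollary \ref{cor:trap} had dimension zero. We could neither prove nor disprove this.
\end{remark}

\subsection{Outline of the proof of Theorem \ref{thm:main}}
As in \cite{MM,MV}, the upper bound starts from the fact that a sequence with Markov value in $M\setminus L$ has an end which cannot be connected to the main part of the dynamics. We show that, whenever such an end has two continuations, one of them is forced for about $|\log\eps|^2$ digits. The sequence looks locally like the coding of a straight line. The two continuations must bend in opposite directions until they reach certain critical slopes, and they cannot both do so quickly.

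For the lower bound we use the mechanism of local uniqueness and self-replication of \cite{MM,ELMMV}. To lose no dimension, we must run it inside arbitrarily short intervals, where we know nothing about the other words that produce the same values. The main step is therefore to extend any pair of words to a pair $(x,y)$ whose sum has no other representation. A random extension does not increase the average number of competing representations. Once this number is minimal, each competitor has to follow all our choices, and this forces it to be $(x,y)$ or $(y,x)$. During the process we keep the ratio of the scales of $x$ and $y$ in a favourable set, in the spirit of \cite{MY}. Linear forms in logarithms are not needed.

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects facts on continued fractions and balanced words. Section \ref{sec:trap} proves the upper bound. Section \ref{sec:unique} produces uniquely represented sums, and Section \ref{sec:cycle} deduces Theorem \ref{thm:local}.

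\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and known results}
Throughout, $t=3+\eps$, the number $r=|\log\eps|$ is large, and $\nu=\lfloor\log^2r\rfloor$. All digits are $1$ or $2$. We write $U^T$ for the reversal of a word $U$, and $\overline U$ for its infinite repetition. Put
\[
\Sigma_t=\{\theta:m(\theta)\le t\},\qquad K_t=\{[0;\theta_1,\theta_2,\dots]:\theta\in\Sigma_t\},\qquad D(t)=d(t)/2.
\]
A finite or one-sided word is \emph{admissible} if it occurs in an element of $\Sigma_t$. A \emph{past} is a left-infinite word and a \emph{future} is a right-infinite word. The words $a=22$ and $b=11$ are called \emph{letters}. We use the following results.

\begin{enumerate}
\item[(K1)] \cite{Mo} The box dimension of $K_t$ is $D(t)$. For every $\eta>0$ there are $s<t$ and a finite set of words $B$ whose bi-infinite concatenations lie in $\Sigma_s$, and whose Gauss--Cantor set $K(B)=\{[0;\beta_1,\beta_2,\dots]:\beta_i\in B\}$ has dimension greater than $D(t)-\eta$. Moreover, $\dim_HK(B^T)=\dim_HK(B)$.
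\item[(K2)] \cite[Theorem 1.1]{EGMR} Admissible words of length at most $r/6$ occur in $\Sigma_3$. There are $r^{O(1)}$ of them.
\item[(K3)] (Markov, see \cite{Re}.) The set $\Sigma_3$ consists of the balanced bi-infinite words in $a,b$.
\item[(K4)] \cite[Lemma 2.17]{ELMMV} With depth defined as below, an admissible word of depth $r+O(1)$ with no block of $1$'s of depth at least $r-65\nu$ has at most $r^{\nu+O(1)}$ admissible continuations of depth $\nu r$.
\end{enumerate}

\subsection{Some facts about continued fractions}
Let $\varphi$ be the golden mean and $\omega=\log\varphi^2$. Let $q(U)$ be the denominator of $[0;U]$, and $q'(U)$ that of the previous convergent. The \emph{depth} of $U$ is
\[
\h(U)=2\log\big(q(U)+q'(U)/\varphi\big).
\]
It is comparable to $|U|$, and additive under concatenation up to $O(1)$. With $\beta=q'(U)/q(U)=[0;U^T]$, $x=[0;X]$ and $x'=[0;X']$, we have
\begin{equation}\label{eq:diff}
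[0;UX]-[0;UX']=(-1)^{|U|}e^{-\h(U)}\frac{(1+\beta/\varphi)^2(x-x')}{(1+\beta x)(1+\beta x')}.
\end{equation}
So two continued fractions with longest common prefix $U$ are at distance $\asymp e^{-\h(U)}$. Also, a change of the future moves the value of an earlier position in a direction which depends only on the parity of that position. Ordering futures $X$ by $[0;X]$, we obtain the following.

\begin{lemma}\label{lem:between}
If $PX_1,PX_2\in\Sigma_t$ and $X$ lies between $X_1$ and $X_2$, then every position of the past $P$ has value at most $t$ in $PX$.
\end{lemma}

The increment $\h(U22)-\h(U)$ equals $2\log\frac{5+2\beta+(2+\beta)/\varphi}{1+\beta/\varphi}$, which has nonzero derivative in $\beta$. Hence, if $U$ ends with $1^s$,
\begin{equation}\label{eq:incr}
\h(U1)=\h(U)+\omega,\qquad \h(U22)=\h(U)+\kappa+O(\varphi^{-2s}),
\end{equation}
where $\kappa=2\log(3\varphi^3/\sqrt5)$. If $U$ ends with $1^{s'}221^s$ and $s,s'\to\infty$, the error is $(c_1+o(1))(-\varphi^{-2})^s$ with $c_1\ne0$. The ratio $\kappa/\omega$ is irrational, since $3\varphi^3/\sqrt5$ has norm $9/5$.

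Put $\la X\ra=[0;1,1,X]$, so that $[2;2,X]+\la X\ra=3$. On words in $a,b$, both $[0;X]$ and $\la X\ra$ increase for the lexicographic order with $a<b$. In such a word, a value can reach $3$ only at the digit $2$ adjacent to a \emph{cut} $a|b$ or $b|a$. The \emph{excess} of this value over $3$ is
\begin{equation}\label{eq:cut}
\la X'\ra-\la X\ra\ \text{ for }X^Ta|bX',\qquad \la X\ra-\la X'\ra\ \text{ for }X^Tb|aX'.
\end{equation}
For a word $z$ in $a,b$, put $c(z)=q(11z11)=c(z^T)$. Comparing with the common convergent $\la z2\ra=\la z11\ra$ gives
\begin{equation}\label{eq:gap}
\la zbX'\ra-\la zaX\ra=c(z)^{-2}(1/g+1/g'),
\end{equation}
where $g=[2;X]+[0;2,z^T,1,1]$ and $g'=1/[0;X']+\la z^T11\ra$. We always have $\frac12\le1/g+1/g'\le1$.

\subsection{Balanced words}
We refer to \cite{Re} for background. The line $s\mapsto\alpha s+\alpha'$ \emph{codes} the word whose $i$th letter is $a$ or $b$ according as $\lfloor\alpha i+\alpha'\rfloor-\lfloor\alpha(i-1)+\alpha'\rfloor$ is $1$ or $0$. A finite word $w$ is balanced if and only if some line codes it. The slopes of these lines form a relatively open interval $S(w)\subset[0,1]$.

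The lines of rational slope $u$ code a periodic sequence, the \emph{cycle} of slope $u$. Its period $|u|$ is the denominator of $u$. For $0<u<1$ the cycle is $\overline{z_uab}$, where the \emph{central word} $z_u$ is a palindrome. If $w$ contains $az_ua$ then $S(w)\subset(u,1]$, and if it contains $bz_ub$ then $S(w)\subset[0,u)$. For fractions,
\begin{equation}\label{eq:FW}
u,u'\in S(w)\text{ and }u\ne u'\quad\Longrightarrow\quad|u|+|u'|\ge|w|+2,
\end{equation}
where $|w|$ counts letters. Otherwise $w$ would contain all factors of length $|u|$ of the cycle of slope $u'$, and averaging their numbers of $a$'s would give $u=u'$.

Fici \cite{Fi} proved the following two facts.
\begin{enumerate}
\item[(F1)] If $az,bz,za,zb$ are balanced, then $z$ or $z^T$ equals $(z_uab)^{k-1}z_u$ for some $u$ and some $k\ge1$.
\item[(F2)] The minimal unbalanced words are the words $a(z_uab)^kz_ub$ with $k\ge1$, and their reversals.
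\end{enumerate}
We call $a(z_uab)^kz_ub$ a \emph{descending turn} of slope $u$ and multiplicity $k$, and its reversal an \emph{ascending turn}. The \emph{interior} of a turn is obtained by deleting its first and last letters.

Let $\vec u\in\ZZ^2$ count the letters $a$ and $b$ in one period of the cycle. Define $\|\vec u\|$ by requiring the continued fraction matrix of a period to have trace $2\cosh(\|\vec u\|/2)$. A factor of the cycle with $k|u|$ letters then has depth $k\|\vec u\|+O(1)$. McShane and Rivin \cite{MR} showed that $\|\cdot\|$ extends to a norm, the stable norm of the modular torus. Nonzero integer vectors have norm at least $2\omega>1.9$. By the triangle inequality, there is $\eta_0>0$ such that
\begin{equation}\label{eq:norm}
\|v+v'\|\ge\|v\|+1\quad\text{if $v'\in\ZZ^2\setminus\{0\}$ makes an angle at most $\eta_0$ with $v$.}
\end{equation}
The matrix of $bza$ has trace $c(z)(3+\la z11\ra-\la z^T11\ra)$, and the second factor lies in $[2.9,3.1]$. So, for $z$ as in (F1),
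\begin{equation}\label{eq:cz}
8e^{-k\|\vec u\|}\le c(z)^{-2}\le10e^{-k\|\vec u\|}.
\end{equation}

\subsection{Long runs of a fixed cycle}
Fix a cycle $\gamma$ of slope $u$, and put $\rho=e^{-\|\vec u\|}$. Then $\rho\le\varphi^{-4}$, with equality only for $\gamma=\overline1$. Constants in this subsection depend on $\gamma$. A \emph{run} is a maximal factor which also occurs in $\gamma$.

The nonperiodic elements of $\Sigma_3$ which share a tail with $\gamma$ are the skew words \cite{Re}. We call them \emph{transitions}. For $0<u<1$ and $z=z_u$, there are two types:
\[
\cdots z\,ab\,z\,ab\,z\,ba\,z\,ba\,z\cdots\qquad\text{and}\qquad\cdots z\,ba\,z\,ba\,z\,ab\,z\,ab\,z\cdots.
\]
For $u=0$ both types mean $\overline1\,22\,\overline1$, and for $u=1$ both mean $\overline2\,11\,\overline2$. The two central cuts of a transition have value $3$, and the supremum of its other values is less than $3$.

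\begin{lemma}\label{lem:runs}
There are a set $\cA=\alpha_0\rho^{\ZZ}\subset(0,\infty)$ and numbers $\sigma_1,\sigma_2\ge\varphi^2$ with
\[
\sigma_1\sigma_2=1/\rho,\qquad \sigma_1=\sigma_2\ \text{ or }\ |\sigma_1-\sigma_2|>2,
\]
for which the following holds. Each long run between two transitions has a \emph{symbol} $x$, with $|x|\asymp e^{-\text{\rm depth}}$. Infinite runs have symbol $0$.
\begin{enumerate}
\item[(i)] The long runs which can follow a transition of type $i$ correspond bijectively to the small symbols in $\cA\cup\{0\}\cup(-\sigma_i\cA)$. The futures are ordered monotonically by this symbol. A negative run preserves both the type of transition and the direction of this order. A positive run reverses both.
\item[(ii)] In a succession of runs of depth at least $s$, with $s$ large, only the central cuts of the transitions can have value $\ge3$. Between symbols $x$ and $x'$, their excesses are $x-\rho x'+O(e^{-2s})$ and $x'-\rho x+O(e^{-2s})$.
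\item[(iii)] Fix $c>0$ and let $\eps$ be small. In an element of $\Sigma_t$, a run of depth $s\ge cr$ can end, on either side, only with a transition to a run of depth at least $\min(s,r)-O(1)$. Its symbol satisfies $(1-\rho)x\le(1+o(1))\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<u<1$ and $w=z\,ba$. Consider $X^Tab\,z\,ba\,X'$, with $X$ and $X'$ close to $\overline w$; the other type is symmetric. By \eqref{eq:cut}, the central excesses are $\la wX'\ra-\la X\ra$ and $\la wX\ra-\la X'\ra$. Put $\xi=\la\overline w\ra-\la X\ra$ and $\xi'=\la\overline w\ra-\la X'\ra$. The map $\la X\ra\mapsto\la wX\ra$ has multiplier $\rho$ at its fixed point, so the excesses are
\begin{equation}\label{eq:xi}
\xi-\rho\xi'+O(\xi'^2)\qquad\text{and}\qquad\xi'-\rho\xi+O(\xi^2).
\end{equation}

Suppose that $X'$ leaves $\overline w$ by a transition, after the common prefix $z'$. Let $u_1<u<u_2$ be the Farey parents of $u$, and let $\m_1,\m,\m_2$ be the corresponding Markov numbers. If the new transition has the other type, then $z'=w^{j-1}z$ and $\xi'>0$. If it has the same type, then $z'$ is the central word with vector $j\vec u+\vec u_1$, and $\xi'<0$.

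In both cases $c_j=c(z')$ satisfies $c_{j+1}=3\m c_j-c_{j-1}$. The initial values are $(c_0,c_1)=(0,\m)$ in the first case, and $(c_{-1},c_0)=(\m_2,\m_1)$ in the second. With $\zeta=\rho^{-1/2}$, the number $(\zeta-\zeta^{-1})c_j\zeta^{-j}$ thus tends to $\m$ and to $\m_1\zeta-\m_2$, respectively.

In \eqref{eq:gap}, one of $g,g'$ tends to $3$. The other tends to the value of the displayed cut in $\overline{z\,a|b}$, or in its reversal. So $1/g+1/g'$ has the same limit in all cases. It follows that $\xi'=x'(1+O(e^{-s}))$, where $x'$ lies in a fixed progression $\cA$ in the first case, and in $-\cA/\sigma_2$ in the second. Here
\[
\sigma_2=\Big(\frac{\m_1\zeta-\m_2}{\m}\Big)^2,\qquad \sigma_1=\Big(\frac{\m_2\zeta-\m_1}{\m}\Big)^2.
\]
We take $x'$ as the symbol. Reading the run backwards gives the same case and the same $j$, hence the same symbol.

The Markov equation gives $\sigma_1\sigma_2=1/\rho$, so $\cA/\sigma_2=\sigma_1\cA$. It also gives $\sigma_i+\sigma_i^{-1}+2=(9-4\m^{-2})\m_{3-i}^2$. Since $\sigma_i>1$, $\m\ge5$ and $\m_1\ne\m_2$, we get $\sigma_i>6$ and $|\sigma_1-\sigma_2|>2$.

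For $u\in\{0,1\}$, formula \eqref{eq:xi} holds with $w=b$ or $w=a$, and the appropriate sign in the definition of $\xi$. By \eqref{eq:diff}, a run of $j$ digits has symbol a negative constant times $(-\sqrt\rho)^j$. So $\sigma_1=\sigma_2=\rho^{-1/2}$. This proves (i) and (ii).

By compactness, for small $\eps$ a long run ends with a transition to a long run. Both numbers in \eqref{eq:xi} are at most $\eps$, so $|\xi'|=O(|\xi|+\eps)$. This is the depth bound in (iii). If $(1-\rho)x>(1+\eta)\eps$ for a fixed $\eta>0$, then (ii) makes the following symbols positive and geometrically increasing. We reach a positive run of length less than $r/10$. Such a run is an odd block of equal digits or gives a turn, which contradicts (K2).
\end{proof}

\subsection{Two counting lemmas}

\begin{lemma}\label{lem:count}
For $j\ge1$ there are $r^{O(j)}$ admissible words of depth at most $jr$. There are at most $r^{(1+o(1))\nu}$ of depth at most $(1+o(1))\nu r$.
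\end{lemma}

\begin{proof}
The first claim follows from (K2). It reduces the second to counting the continuations of depth $\nu r$ of a fixed word of depth $r+O(1)$. If (K4) does not apply, Lemma \ref{lem:runs}(iii) shows that they consist of runs of $\overline1$ of depth at least $r-O(\nu)$. There are at most $\nu+O(1)$ such runs, each with $O(\nu r)$ possible lengths.
\end{proof}

\begin{lemma}\label{lem:window}
There is $0<c_2<1/100$ such that, with $l=\lfloor c_2r\rfloor$, every admissible word $U$ with $|U|\ge r$ has $O(l)$ admissible extensions by $10l$ digits. If it has at least $\eta l$ of them, with $\eta>0$ fixed and $\eps$ small, then its last $l$ digits occur in a cycle of period $O(1/\eta)$.
\end{lemma}

\begin{proof}
Let $p$ consist of the last $N=\lfloor r/30\rfloor$ letters of $U$, in one of the at most two possible parsings. By (K2), the extensions of $p$ are balanced. By \eqref{eq:FW}, $S(p)$ contains at most one fraction of denominator $\le N/2$. So it lies in two adjacent gaps of the Farey sequence of that order. Let $u$ be the endpoint of these gaps with least denominator. All slopes in $S(p)$ are within $8/(N|u|)$ of $u$.

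The lattice $\ZZ^2$ lies on rows of slope $u$, at vertical distance $1/|u|$ from each other. A line coding $p$ crosses at most $9$ rows along $p$. If $c_2$ is small, it crosses at most one along the extension. Two lines coding $p$ with the same initial integer part have no lattice point between them along $p$, so they stay within $O(1)$ rows of each other. The extension is determined by the two rows between which it starts and by the place of the crossing. This gives $O(1+l/|u|)$ possibilities.

If there are $\eta l$ extensions, then $|u|=O(1/\eta)$, and $p$ contains at least $N/11$ consecutive letters of the cycle of slope $u$. By Lemma \ref{lem:runs}(iii), the following runs have length at least an absolute constant times $r$. If the last run of $U$ had fewer than $l$ digits, then for small $c_2$ the next $10l$ digits would be forced.
\end{proof}

\section{Trapped words and the upper bound}\label{sec:trap}

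An admissible past $P$ \emph{escapes} if $PX\in\Sigma_t$ for some future $X$ containing arbitrarily long factors of elements of $\Sigma_3$. Otherwise $P$ is \emph{trapped}. Admissible extensions of a trapped past are trapped.

\begin{lemma}\label{lem:connect}
If $P$ escapes and $t'>t$, then $PW\overline1\in\Sigma_{t'}$ for some finite word $W$.
\end{lemma}

\begin{proof}
The intervals $S(w)$ of the balanced words of length $N$ form an open cover of $[0,1]$. Two words whose intervals meet occur in a common cycle. So any of these words can be continued to $\overline b$ with all factors of length $N$ balanced. Do this after a long balanced factor of $X$, with $N$ large.
\end{proof}

\begin{proposition}\label{prop:slow}
There is $c>0$ such that the following holds for small $\eps$. If $P$ is trapped and both $P1$ and $P2$ are admissible, then one of them has only one admissible extension by $R=\lfloor cr^2\rfloor$ digits.
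\end{proposition}

\begin{corollary}\label{cor:trap}
If $P$ is trapped, then $\dim_H\{[0;X]:PX\in\Sigma_t\}=O(r^{-2}\log r)$.
\end{corollary}

\begin{proof}
The largest number $f(n)$ of admissible extensions of a trapped past by $n$ digits satisfies $f(n)\le f(n-1)+f(n-R)$. Its exponential growth rate is therefore at most $2(\log R)/R$.
\end{proof}

To prove the proposition, fix a large absolute constant $Q$. Call a fraction $u$, and its cycle, \emph{short} if $\|\vec u\|\le Q$. The constant $c$ is small in terms of $Q$. There are two cases. In the first, some element of $\Sigma_t$ extending $P$ has a run of a short cycle, of depth at least $0.9r$, within $10R$ digits of the end of $P$. In the second, there is no such element.

\subsection{Branching near a short cycle}
Consider the first case. By Lemma \ref{lem:runs}(iii), every admissible continuation of $P$ consists, for the next $R$ digits, of runs of depth at least $0.8r$. So the errors in Lemma \ref{lem:runs}(ii) are $o(\delta)$, where $\delta=\eps^{3/2}$. The current run is preceded by a transition, because $P$ is trapped.

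A list of symbols ending with $g\le\eps/2$ can be \emph{closed}: we append $0$ if $g>0$, and $g,g,\dots$ if $g<0$. The added transitions have excess less than $\eps$, and the tail is that of an element of $\Sigma_3$.

One of the two branches ends the current run, with some symbol $x$, and the other prolongs it. We call them the early and the late branch. On the late branch, the current run must have symbol $\rho x$. Indeed, if its symbol is zero or has the opposite sign, then the infinite run lies between two admissible futures. If its symbol is $\rho^jx$ with $j\ge2$, the same holds for the future obtained by closing $\rho x$; note that $\rho x\le\eps/5$. In both cases $P$ would escape, by Lemma \ref{lem:between}.

On each branch we define a \emph{greedy} list $g_0,g_1,\dots$. It starts with $g_0=x$ or $g_0=\rho x$. Among the symbols $y$ which can follow $g_j$ and satisfy
\begin{equation}\label{eq:greedy}
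\max(g_j-\rho y,\ y-\rho g_j)\le\eps+\delta,
\end{equation}
we let $g_{j+1}$ be the one whose futures are closest to the other branch. By Lemma \ref{lem:runs}(i), this is the lowest symbol on the late branch, as long as the chosen symbols are negative. On the early branch it is the highest symbol until a positive one is chosen, and then the lowest. Call the branch \emph{loose} if, along the next $R$ digits, all $g_j\le\eps/2$ and \eqref{eq:greedy} holds for $y=g_{j+1}$ with $\eps-\delta$ in place of $\eps+\delta$.

On a loose branch, every admissible continuation follows the greedy list. Indeed, suppose that one first differs from it at the index $j$. Closing $g_0,\dots,g_j$ gives a future lying between that continuation and the other branch. Its transitions have excess less than $\eps$, so $P$ escapes. It therefore suffices to show that one branch is loose.

The lowest symbol after $g\le\eps/2$ is at most $-\eps/2$. The lowest symbol after $g\le-\eps/2$ is $g/\rho$, and the left side of \eqref{eq:greedy} is then $0$. So a succession of lowest choices starting from $g\le\eps/2$ can fail to be loose only at its first step. This happens only if $\eps-g$ is within $\delta$ of $\sigma_i\cA$, where $i$ is the type of the transition after $g$.

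The transitions after $x$ and after $\rho x$ have the same type $i$. Put $\sigma=\sigma_i$ and $\sigma'=\sigma_{3-i}$. If the late branch is not loose, then
\[
\eps=\sigma\alpha+\rho x+O(\delta)\qquad\text{for some }\alpha\in\cA.
\]
If $x<0$, then $\rho|x|\in\sigma\cA$ and $\rho|x|<\sigma\alpha$, so $\rho|x|\le\alpha/\sigma'$. If $x>0$, then Lemma \ref{lem:runs}(iii) gives $x<2\sigma\alpha<\alpha/\rho$, so $x\le\alpha$. In both cases
\[
-0.39\,\alpha\le\rho x\le0.15\,\alpha\qquad\text{and}\qquad x\le\alpha\le\eps/2.
\]
On the early branch, $g_1$ is the highest symbol below $\eps+\rho x+\delta$. This number lies between $1.8\alpha$ and $0.6\alpha/\rho$. So $g_1=\alpha$, and \eqref{eq:greedy} holds with $\eps-\delta$.

The next transition has type $3-i$, and $(\eps-\alpha)/\alpha\in[\sigma-1.4,\sigma-0.8]$. This interval misses $\sigma'\rho^\ZZ=\{\dots,1/\sigma,\sigma',\sigma\sigma'^2,\dots\}$, because $\sigma=\sigma'$ or $|\sigma-\sigma'|>2$. Hence the early branch is loose.

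\subsection{Branching away from short cycles}
Consider the second case. By (K2) and Lemma \ref{lem:runs}(iii), odd blocks of equal digits have depth at least $r-O(1)$. So, within $10R$ digits of the end of $P$, all admissible continuations are words in $a,b$, and the branches are $Pa$ and $Pb$. Suppose that each has two admissible extensions by $R$ digits. In Steps 1--5 the implied constants do not depend on $Q$.

\medskip\noindent\emph{Step 1: turns are deep.}
We claim that every turn within $3R$ digits of the end of $P$, in an admissible continuation, satisfies
\begin{equation}\label{eq:turn}
e^{-k\|\vec u\|}\le\eps/4.
\end{equation}
By symmetry, let the turn be $az_u\,a|b\,zb$ with $z=(z_uab)^{k-1}z_u$. Write this cut as $X^Ta|bX'$. If $X$ begins with $za$ or is lexicographically smaller, the excess is at least $\frac12c(z)^{-2}$ by \eqref{eq:gap}. Otherwise $X=z_uab\,z'b\cdots$, where $z'a$ is a prefix of $za$. The sequence then contains $bz'^T\,b|a\,z'a$, whose excess is at least $\frac12c(z')^{-2}\ge\frac12c(z)^{-2}$. Now \eqref{eq:cz} gives \eqref{eq:turn}.

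So the interior of the turn has depth at least $r+\|\vec u\|-O(1)$. In particular $u$ is not short, and this depth is at least $r+Q-O(1)$. Call the turn \emph{critical} if moreover $e^{-k\|\vec u\|}\ge\eps/10$.

Let $p$ be the longest suffix of $P$, with at most $R$ letters, such that $pa$ and $pb$ are balanced. Either $p$ has $R$ letters, or it contains the interior of a turn. Hence $\h(p)\ge r+Q-O(1)$.

\medskip\noindent\emph{Step 2: a large value gives a critical turn.}
Let $E$ be a future in $a,b$ such that every turn of $pE$ is among those of Step 1. Suppose that a position of $E$ has value greater than $t$ in $PE$, and belongs to a cut $a|b$. This cut is the centre of a word $az^Ta|bzb$ with $\h(z)\le r+O(1)$.

As $Q$ is large, this word lies in $pE$, and $az,bz,za,zb$ are not deep enough to contain one of its turns or their reversals. So (F1) applies to $z$. The word $az^Tabzb$ then contains $a(z_uab)^kz_ub$, ending after the cut. By \eqref{eq:gap} and \eqref{eq:cz}, this descending turn is critical. In the same way, a cut $b|a$ gives a critical ascending turn ending after it.

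\medskip\noindent\emph{Step 3: each branch reaches a critical turn.}
Follow the branch $Pa$ up to the first past $Pw$ at which either both letters are admissible, or the forced letter $a$ completes an ascending turn of $pwa$. In the latter case no turn ends at the last letter of $pwb$, since every balanced word has a balanced extension. Prolong the longest balanced suffix of $pwb$ to an infinite balanced word. This gives a future $E=wbE'$ such that no turn of $pE$ ends in $E'$.

As $P$ is trapped, some position of $PE$ has value greater than $t$. It is not in $P$, by Lemma \ref{lem:between}. It is not at a cut $b|a$ with its $a$ in $w$, since these have lower values than in $Pwa\cdots$. It is not at a later cut $b|a$, by Step 2. So it is at a cut $a|b$. Therefore $W_1=pwb$ has only descending turns, and one of them is critical. Let $u$ be its slope and $k$ its multiplicity.

Symmetrically, the branch $Pb$ gives a word $W_2$ which begins with $pb$ and has only ascending turns. One of them is critical, with slope $u'$ and multiplicity $k'$.

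\medskip\noindent\emph{Step 4: $u<u'$.}
Take two consecutive turns of $W_1$, with slopes $v$ and $v'$. The factor from the second letter of the first turn to the penultimate letter of the second is balanced. It contains $bz_vb$ and $az_{v'}a$, so $v'<v$. Thus the slopes decrease along $W_1$, and likewise increase along $W_2$. It suffices to show that the slopes $u_1,u_2$ of the first turns of $W_1,W_2$ satisfy $u_1<u_2$.

Let $F_i$ be the longest balanced prefix of $W_i$. Then $S(F_1)\subset(u_1,1]$ and $S(F_2)\subset[0,u_2)$. Suppose that $u_1\ge u_2$. Take lines coding $F_1$ and $F_2$, with the same integer parts along $p$. After $p$, the first stays above the second. Some convex combination of them has slope $u_1$. It codes a balanced word $pE$ which begins with neither $F_1$ nor $F_2$, and lies lexicographically between them. By Lemma \ref{lem:between} and Step 2, $PE\in\Sigma_t$. This is impossible, as $P$ is trapped.

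\medskip\noindent\emph{Step 5: $[u,u']$ contains few small fractions.}
Call a fraction $v$ \emph{small} if $\|\vec v\|\le0.9r$. If $\iota$ is the interior of one of our turns, then $S(\iota)$ contains no small fraction other than the slope of the turn. Indeed, by \eqref{eq:FW} and \eqref{eq:turn}, any other fraction in $S(\iota)$ has norm at least $r-O(1)$. Likewise, $S(p)$ contains at most one small fraction.

The interval $S(p)$ and the intervals $S(\iota)$ for the turns of $W_1$ and $W_2$ have connected union, since consecutive ones come from a common balanced factor. This union contains $[u,u']$. Hence $[u,u']$ contains no short fraction, and all of its small fractions but at most one are slopes of turns.

Two turns of $W_i$ with distinct small slopes $v,v'$ end at least $r/100$ letters apart. Otherwise their interiors would share a factor of depth greater than $\|\vec v\|+\|\vec v'\|+r/20$, contrary to \eqref{eq:FW}. So $[u,u']$ contains $O(1+R/r)$ small fractions.

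\medskip\noindent\emph{Step 6: $[u,u']$ contains many small fractions.}
The norms of $k\vec u$ and $k'\vec u'$ are $r+O(1)$, and they differ by at most $\log\frac52<1$. By \eqref{eq:norm}, the difference of these vectors cannot be almost parallel to both. Hence their determinant is at least a constant times $r$, and $u'-u\ge c_3/r$ for an absolute $c_3>0$.

Consecutive small fractions $v,v'$ are Farey neighbours with $\|\vec v+\vec v'\|>0.9r$. So the gap between them has length $O(1/(r\min(|v|,|v'|)))$.

Suppose first that no gap meeting $J=[u,u+c_3/r]$ has a short endpoint. Let $N$ be the number of small fractions in $J$. The $j$th smallest of their denominators is at least $\sqrt{(j-1)/|J|}$. Adding the lengths of the gaps gives
\[
|J|\le\frac Cr\Big(\frac1Q+\sqrt{|J|N}\Big).
\]
For large $Q$, this forces $N$ to be at least a constant times $r$.

Otherwise one of $u,u'$ lies in a gap with a short endpoint, say $v<u\le v'$ with $v$ short. Put $\vec v''=\vec v'-\lfloor r/(10Q)\rfloor\vec v$. This vector is almost parallel to $\vec v$ and has norm at least $0.79r$. Apart from the multiples of $\vec v$, the lattice points of norm at most $r+O(1)$ in the cone spanned by $\vec v$ and $\vec v''$ therefore have the form $\vec v''+j\vec v$. One of them is $k\vec u$. By \eqref{eq:norm}, $k'\vec u'$ is not among them. So $[u,u']$ contains the small fractions with vectors $\vec v'-j\vec v$, for $0\le j\le r/(10Q)$.

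In both cases we contradict Step 5, if $c$ is small. This proves Proposition \ref{prop:slow}.

\subsection{Proof of the upper bound in Theorem \ref{thm:main}}
Since $L$ is closed, it suffices to bound $\dim_H(M\cap(s,s'))$ when $3<s<s'<s''<t$ and $L\cap[s,s'']=\emptyset$. Choose a subshift of finite type between $\Sigma_{s'}$ and $\Sigma_{s''}$. Its irreducible components lie in $\Sigma_s$, because periodic points are dense in them.

Let $m(\theta)=\lambda_0(\theta)\in(s,s')$. The remote past and the remote future of $\theta$ follow components $\Lambda^-$ and $\Lambda^+$. Suppose that some past of $\Lambda^+$ and some past of $(\Lambda^-)^T$ both escape at level $s$. By Lemma \ref{lem:connect}, we can then join both ends of a long central factor of $\theta$ to a long block of $1$'s. This gives a periodic sequence with Markov value in $(s,s')$, a contradiction.

So, up to reversal, all pasts of $\Lambda^+$ are trapped at level $s$. Every future of $\Lambda^+$ can follow one of finitely many of these pasts. Hence $M\cap(s,s')$ is covered by countably many sets $2+K_t+F$, where $F$ is a M\"obius image of a set from Corollary \ref{cor:trap} at level $s$. By (K1), its dimension is at most $D(t)+O(r^{-2}\log r)$.\qed

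\section{Uniquely represented sums}\label{sec:unique}

Write $K=K_t$, and put
\[
n=\lceil(r+\sqrt r)/\omega\rceil,\qquad k=\lfloor r/\log r\rfloor,\qquad H=r/\sqrt{\log r},\qquad R=2\nu r.
\]
Thus $k=o(H)$ and $H=o(r)$. A set of reals is \emph{thin} if it is covered by $e^{o(H)}$ intervals of length $e^{-H/2}$. Sums and differences of boundedly many thin sets are thin. Let
\[
\cE=\big\{\h(U)+\log|[0;UX]-[0;UX']|\big\},
\]
where $UX$ and $UX'$ are admissible and $|[0;X]-[0;X']|\ge e^{-2R}$. By \eqref{eq:diff}, an element of $\cE$ is determined up to $O(e^{-R})$ by the prefixes of depth $3R$ of $U^T$, $X$ and $X'$. So $\cE$ is thin, by Lemma \ref{lem:count}. The same formula and (K1) show that $\cE$ has upper box dimension at most $3D(t)$.

Let $\kappa'=\lim_s(\h(1^s2)-\h(1^s))$. The proof of Lemma \ref{lem:average} produces a thin set $\mathcal B$ which depends only on $t$. Thin sets have small measure, so we can fix $\mu\in(0,\omega)$ such that, for all $|j|\le\log r$,
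\begin{equation}\label{eq:mu}
\operatorname{dist}\Big(\mu+j\kappa,\ \big(\mathcal B\cup(\cE-\cE+\{0,\pm\kappa'\})\big)+\omega\ZZ\Big)\ge e^{-H/2}.
\end{equation}

Let $U_0$ and $V_0$ be any words ending with $1^n$. A \emph{simple extension} of such a word is obtained by appending blocks $1$ and $221^n$. For a word $Y$, put $\kappa_Y=\lim_s(\h(1^sY)-\h(1^s))$. Since $q$ is invariant under reversal, $\kappa_{Y^T}=\kappa_Y$.

\begin{proposition}\label{prop:unique}
There are simple extensions $U,V$ of $U_0,V_0$ with the following properties.
\begin{enumerate}
\item[(i)] $|\h(U)-\h(V)-\mu|<\sqrt\eps$, and $Y=U^T2V$ satisfies $\operatorname{dist}(\kappa_Y,\omega\ZZ)<\sqrt\eps$.
\item[(ii)] Let $x=[0;U\overline1]$ and $y=[0;V\overline1]$. If $x',y'\in K$ and $x'+y'=x+y$, then $\{x',y'\}=\{x,y\}$.
\end{enumerate}
\end{proposition}

\subsection{States and classes}
A \emph{state} is a pair $(U,V)$ of simple extensions of $U_0,V_0$ such that
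\[
|\h(U)-\h(V)-\mu-j\kappa|<\sqrt\eps\qquad\text{for some }j\in\{0,1\}.
\]
We call the left side the \emph{error} of the state, and $(x,y)=([0;U\overline1],[0;V\overline1])$ its \emph{centre}. States exist, by \eqref{eq:incr} and the irrationality of $\kappa/\omega$. A \emph{successor} is a state which extends $(U,V)$ and increases $\h(U)$ by an amount in $[\omega,R]$.

We can \emph{steer} a state as follows. Append a large fixed number of blocks $221^n$ on one side, and as many blocks $221^{n+1}$ on the other. Then equalize the added lengths with $1$'s. By the refined form of \eqref{eq:incr}, this changes $\h(U)-\h(V)$ by an amount $\asymp\varphi^{-2n}$, with the sign of our choice. We always steer towards $\mu+j\kappa$.

For a state, put $\delta=e^{-\h(U)}$ and
\[
\mathcal Z=\{(x',y')\in K^2:|x'+y'-x-y|\le C_0\delta\}.
\]
Here $C_0$ is so large that $\mathcal Z$ can only shrink when we pass to a successor. We divide $\mathcal Z$ into \emph{classes}, according to the shortest prefix $U'$ of $x'$ with $\h(U')\ge\h(U)-H$. Within a class, the numbers $y'$ also share a prefix $V'$ of depth $\h(U)-H+O(1)$. Each class of a successor lies in one class of the state, and we call it a \emph{descendant} of that class.

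A class is \emph{resonant} if it contains points $(x',y')$ and $(x'',y'')$ with
\[
|x'-x''|\ge\delta e^{-R},\qquad|x'+y'-x''-y''|\le e^{-H/2}|x'-x''|.
\]
A class with two descendants in the same successor is resonant. For a resonant class,
\begin{equation}\label{eq:res}
\h(U')-\h(V')\in\cE-\cE+O(e^{-H/2}).
\end{equation}

\subsection{Eliminating resonant classes}

\begin{lemma}\label{lem:average}
Every state has a family of $k^{2\nu}$ successors in which each resonant class has, on average, at most $\frac12$ descendants.
\end{lemma}

\begin{proof}
\emph{The family.} Let $n'=\lceil n/2\rceil+2k$, and choose $i_1,\dots,i_{2\nu}\in\{1,\dots,k\}$. Steer once, and then append $(2\nu+4)n'$ digits on each side. They are all $1$'s, except that for each $g$ a block $22$ starts at the place $(g+1)n'+2i_g$. This block is on the side of $U$ for odd $g$, and on the side of $V$ for even $g$.

These blocks change the error by $O(\nu\varphi^{-2(n+k)})$, which is less than the effect of steering. So we get successors, and the depth increases by $(1+o(1))\nu r$. By \eqref{eq:diff} and \eqref{eq:incr}, for each $g$ the sum of the coordinates of the new centre is
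\begin{equation}\label{eq:window}
v_g+\alpha_g\varphi^{-4i_g}+O(|\alpha_g|e^{-r/3}).
\end{equation}
Here $v_g$ depends only on $i_1,\dots,i_{g-1}$. The number $\alpha_g$ does not depend on the choices, and $|\alpha_{g+1}|\le e^{-r/2}|\alpha_g|$. For odd $g$, the number $\log|\alpha_g|+\h(U)$ is within $O(\eps)$ of an absolute constant plus a combination of $\omega$ and $\kappa$ with integer coefficients $O(R)$. So it lies in a fixed thin set. The same holds for $\log|\alpha_g|+\h(V)$ when $g$ is even.

Fix a resonant class. Take nested dyadic grids with meshes comparable to
\[
\delta e^H,\ |\alpha_1|,\ |\alpha_1|e^{-H},\ |\alpha_2|,\ |\alpha_2|e^{-H},\ \dots,\ |\alpha_{2\nu}|e^{-H},\ \delta',
\]
where $\delta'$ is the common order of magnitude of $\delta$ for the successors. A square of one of these grids is \emph{active} if it contains a point of a descendant of our class. By \eqref{eq:window}, an active square of mesh $|\alpha_g|$ determines $i_1,\dots,i_{g-1}$. One of mesh $|\alpha_g|e^{-H}$ also determines $i_g$. Call $g$ \emph{free} if some active square of mesh $|\alpha_g|$ does not determine $i_g$.

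\emph{All free indices have the same parity.} If $g$ is free, then two points of the class, at distance $O(|\alpha_g|)$, satisfy
\[
(x'-x'')+(y'-y'')=\alpha_g(\varphi^{-4i}-\varphi^{-4i'})+O(|\alpha_g|e^{-r/3}),\qquad i\ne i'.
\]
By \eqref{eq:res}, each term on the left is either smaller than $|\alpha_g|e^{-H}$ in absolute value, or equal to $\pm e^{\xi-\h(U')}$ with $\xi$ in a fixed thin set. The right side has absolute value at least $|\alpha_g|e^{-o(H)}$. So $\h(U')+\log|\alpha_g|$ is within $e^{-H/2+o(H)}$ of one of $e^{o(H)}$ fixed numbers.

If an odd and an even index were both free, then $\h(U)-\h(V)$ would lie in a thin set depending only on $t$. We take this set as $\mathcal B$, and then \eqref{eq:mu} excludes this possibility. So at most $\nu$ indices are free.

\emph{Counting.} Number the intervals of each grid consecutively. Inside an active square, the active squares $(j,j')$ of the next grid satisfy $j+j'\in\Gamma+[-C,C]$ for a set $\Gamma\subset\ZZ$. When we pass from $|\alpha_g|$ to $|\alpha_g|e^{-H}$ with $g$ free, $\Gamma$ has $k$ elements. Their differences are distinct, since $\varphi^{-4}<1/3$. In all other steps, $\Gamma$ is a single point.

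Thus $\|\widehat{1_\Gamma}\|_4^4\le2|\Gamma|^2$. For nonnegative sequences $f,f'$, the inequalities of H\"older and Hausdorff--Young give
\[
\sum_{j+j'\in\Gamma}f(j)f'(j')\le\|\widehat{1_\Gamma}\|_4\|\widehat f\|_{8/3}\|\widehat{f'}\|_{8/3}\le2|\Gamma|^{1/2}\|f\|_{8/5}\|f'\|_{8/5}.
\]
Let $N_I$ be the number of intervals of the last grid which lie in $I$ and meet $K$. Apply this inequality with $f$ and $f'$ of the form $N_I^{5/8}$, going backwards through the grids. It shows that a square $I\times I'$ of the first grid contains at most $C^\nu k^{\nu/2}(N_IN_{I'})^{5/8}$ active squares of the last. By Lemma \ref{lem:count}, this is at most $r^{(7/4+o(1))\nu}$.

The class meets $O(1)$ squares of the first grid. Each active square of the last grid determines the successor, and meets $O(1)$ of its classes. Since $k^{2\nu}=r^{(2-o(1))\nu}$, the lemma follows.
\end{proof}

Call a state \emph{minimal} if it has the least possible number of classes. By Lemma \ref{lem:average}, a minimal state has no resonant class, since otherwise some successor would have fewer classes. Consequently:
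\begin{equation}\label{eq:minimal}
\begin{gathered}
\text{every successor of a minimal state is minimal,}\\
\text{and each class has exactly one descendant in it.}
\end{gathered}
\end{equation}

\subsection{Rigidity of the remaining classes}

\begin{lemma}\label{lem:rigid}
Let $(U,V)$ be a minimal state with error less than $\sqrt\eps/2$ and centre $(x,y)$. Let $x',y'\in K$ satisfy $x'+y'=x+y$. Then $x'=[0;U'\overline1]$ and $y'=[0;V'\overline1]$, for words $U',V'$ of depth at most $\h(U)+O(r)$. Moreover, $\{\h(U'),\h(V')\}$ agrees with $\{\h(U),\h(V)\}$ modulo $\omega$, up to $O(e^{-H})$.
\end{lemma}

\begin{proof}
Put $x_i=[0;U1^i22\overline1]$ and $y_j=[0;V1^j22\overline1]$. By \eqref{eq:diff},
\begin{equation}\label{eq:alpha}
x_i-x=\alpha_i(1+O(\varphi^{-2(n+i)})),\qquad\alpha_i=c_4(-1)^{|U|+i}e^{-\h(U)-i\omega},
\end{equation}
for an absolute $c_4\ne0$. Define $\beta_j$ from $V$ in the same way.

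Let $l$ be as in Lemma \ref{lem:window}. For $i,j\in[i_0,i_0+3l]$, the point $(x_i,y_j)$ is the centre of a successor of the minimal state $(U1^{i_0},V1^{i_0})$. Apply \eqref{eq:minimal} to this successor, and then repeatedly as we append $1$'s. By compactness,
\begin{equation}\label{eq:follow}
\begin{gathered}
x_i+y_j=x''+y''\text{ for some }(x'',y'')\in K^2\\
\text{within }O(e^H|\alpha_{i_0}|)\text{ of }(x',y').
\end{gathered}
\end{equation}

Take $i\le i_0+l$ and $j\ge i_0+2l$. This gives $l^2$ sums, separated by a constant times $|\alpha_{i_0+3l}|$. Hence the prefixes of $x'$ and $y'$ of depth $\h(U)+i_0\omega-H-O(1)$ have at least $l^2$ pairs of admissible extensions by $10l$ digits. Let $i_0\ge Cr$. By Lemma \ref{lem:window}, each prefix has at least a constant times $l$ extensions, so it ends with $l$ digits of a cycle of bounded period. This holds for all such $i_0$. So $x'$ and $y'$ follow cycles of bounded period from depth $\h(U)+O(r)$ on.

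By Lemma \ref{lem:runs}, the points of $K$ very close to $x'$ have the form $x'+\xi(1+O(e^{-r/2}))$ with $\xi\in\Xi\cup\{0\}$. Here $\Xi$ is the union of a positive and a negative geometric progression, whose ratio is the number $\rho$ of the cycle of $x'$. Define $\Xi'$ and $\rho'$ from $y'$ in the same way.

We claim that, for large $i$, the number $\alpha_i$ is within $e^{-H}|\alpha_i|$ of $\Xi\cup\Xi'$. For each $j\in[i+l,i+2l]$, property \eqref{eq:follow} gives
\[
\alpha_i+\beta_j=\xi+\xi'+O(e^{-r/3}|\alpha_i|),\qquad|\xi|,|\xi'|=O(e^H|\alpha_i|).
\]
If the claim fails, then $|\xi|,|\xi'|\ge\frac12e^{-H}|\alpha_i|$, so there are $O(H)$ possibilities for $\xi$. Each determines $\xi'$, since $|\beta_j|=o(e^{-H}|\alpha_i|)$. The pair $(\xi,\xi')$ determines $j$. This contradicts $H=o(l)$. The same claim holds for $\beta_j$.

By \eqref{eq:mu}, the numbers $\log|\alpha_i|$ and $\log|\beta_j|$ are at least $\frac12e^{-H/2}$ apart. Together they have density $2/\omega$ on a half-line. The logarithms of the absolute values in $\Xi\cup\Xi'$ have density at most $2/|\log\rho|+2/|\log\rho'|$. Hence $\rho=\rho'=\varphi^{-4}$, and both cycles are $\overline1$. Then $\Xi$ and $\Xi'$ are given by \eqref{eq:alpha} for $U'$ and $V'$, and the last assertion follows.
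\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
Start from a minimal state. By \eqref{eq:minimal}, the following operations keep it minimal. If $j=1$, add a remote block $22$ to $V$, so that $j=0$. Steer until the error is less than $\sqrt\eps/8$. Then add remote blocks $22$ to $U$ and $V$ in pairs. Each pair changes the error as little as we wish, and adds almost exactly $2\kappa$ to $\kappa_Y$ modulo $\omega$. So we can reach (i), with error less than $\sqrt\eps/4$.

Let $x'+y'=x+y$ with $x',y'\in K$. By Lemma \ref{lem:rigid}, after exchanging $x'$ and $y'$ if necessary, $\h(U')\equiv\h(U)$ and $\h(V')\equiv\h(V)$. Here congruences are modulo $\omega$, up to $O(e^{-H})$.

For large $i$, the state $(U1^i221^n,V1^{i+n})$ is minimal and has centre $(x_i,y)$. As in \eqref{eq:follow}, we have $x_i+y=x''+y''$ for some $(x'',y'')\in K^2$ within $O(e^H|\alpha_i|)$ of $(x',y')$. Apply Lemma \ref{lem:rigid} to this state. Together with Lemma \ref{lem:runs}(iii), it shows that $x''$ and $y''$ arise from $x'$ and $y'$ by inserting $d_1$ and $d_2$ blocks $22$, where $d_1,d_2=O(1)$. It also gives
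\[
\{\h(U)+d_1\kappa,\ \h(V)+d_2\kappa\}\equiv\{\h(U)+\kappa,\ \h(V)\}.
\]
By \eqref{eq:mu}, $\h(U)+d_1\kappa\not\equiv\h(V)$. Since $\kappa/\omega$ is irrational, we get $d_1=1$ and $d_2=0$.

So $x''=[0;U'1^{i'}22\overline1]$ for some $i'$, and $x''-x'=x_i-x$. The ratio of the two main terms in \eqref{eq:alpha} tends to $1$ as $i\to\infty$. It lies in a fixed geometric progression, so it equals $1$ for large $i$. Thus $U'1^{i'}$ and $U1^i$ have the same depth, and their lengths have the same parity. As $\varphi$ is irrational, they have the same $q$ and $q'$. The rational $q'/q$ has only one continued fraction with length of a given parity, so the words are equal. Hence $x'=x$ and $y'=y$.
\end{proof}

\section{Local uniqueness and self-replication}\label{sec:cycle}

\subsection{The central word}
Let $t_0,t_1$ be as in Theorem \ref{thm:local}. Let $t\in(t_0,t_1]$ be the least number with $D(t)=D(t_1)$, and fix $0<\eta<D(t)/2$.

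Take $B$ from (K1), with concatenations in $\Sigma_{s_0}$ for some $s_0\in(3+\eps/2,t)$. By \eqref{eq:egmr} and Corollary \ref{cor:trap}, left-infinite concatenations of words of $B$ escape at level $s_0$. Apply Lemma \ref{lem:connect} to one of them, and include a long suffix of it in the connecting word. We obtain a word $W_B$ and a number $s\in(\max(s_0,t_0),t)$ such that
\begin{equation}\label{eq:WB}
XW_B\overline1\in\Sigma_s\quad\text{for every left-infinite concatenation $X$ of words of $B$.}
\end{equation}

Since $D(s)<D(t)$, (K1) also gives a set $B'$ with $\dim_HK(B')>\max(D(s),D(t)/2)$. Some concatenation of its words has a value greater than $s$. Join both ends of a long factor of it to $\overline1$, as above. This gives a sequence with both tails $\overline1$ and Markov value in $(s,t)$. Inserting $22$ very far to the right changes its finitely many maximal values by pairwise different amounts. So we may assume that the maximum is attained only once.

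Write this sequence as $\overline1\,U_0^T2V_0\,\overline1$, with the maximum at the displayed $2$, and with $U_0,V_0$ ending in very long blocks of $1$'s. Apply Proposition \ref{prop:unique} to get $Y=U^T2V$. The added blocks $22$ have excess $O(\varphi^{-2n})=o(\eps)$. So $\overline1Y\overline1$ still has Markov value in $(s,t)$, attained only at the displayed $2$. We call this digit the \emph{mark} of $Y$, and also of $Y^T$.

From now on $Y$ is fixed. Put $\mu_0=\h(U)-\h(V)$. Let $\Phi$ be the finite set of the numbers $\kappa_A$, where $A$ is a prefix of $22$, $Y$ or $Y^T$. The closure of $\cE-\cE$ has dimension at most $6D(t)<1$, hence measure zero. So we can choose $\tau$, with $|\tau|<\sqrt\eps$ and $c_1\tau<0$, such that
\begin{equation}\label{eq:tau}
\mu_0+j\kappa+j'\kappa_Y+\phi-\phi'-f\tau\notin\overline{\cE-\cE}+\omega\ZZ
\end{equation}
for all $j,j'\in\ZZ$, $\phi,\phi'\in\Phi$ and $f\in\{1,3\}$.

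\subsection{Construction of a periodic word}
Let $N\to\infty$ through odd integers; from now on $o(1)$ refers to this limit. Put $I=\lfloor-\tau\varphi^{2N}/(5c_1)\rfloor$ and
\[
Z_0=(1^N22\,1^N22)^I,\qquad Z_1=(1^{N-2}22\,1^{N+2}22)^I.
\]
We have $\varphi^4+\varphi^{-4}-2=5$. So, by the refined form of \eqref{eq:incr}, appending $Z_1$ adds $\tau+o(1)$ more depth than appending $Z_0$. We measure positions by depth, in units of $\Delta=\h(Z_0)$. Words of length $O(N)$ occupy $o(1)$ units.

The words $\Pi_0=Z_0^61^N$ and $\Pi_1=Z_1^31^{N-2}$ are palindromes of odd length. Hence all marks of $\gamma=\overline{Y\Pi_1Y^T\Pi_0}$ have the same value and the same parity. Define
\[
w=\big(Z_0^41^N\;Y\Pi_1Y^T\Pi_0\,Y\Pi_1Y^T\;Z_0^5\big)\;1^{e_1}22\;Z_1^2\;1^{e_2}22\;1^{e_3}22,
\]
with the origin at the mark of the second $Y$. The factor in parentheses occurs in $\gamma$ and occupies $[-13,8]$. The exponents $N-2$ and $N+2$ deviate from $N$ in opposite directions. So we can choose $e_1,e_3\in\{N\pm2\}$ such that both deviations from $\gamma$ lower the four marks of this factor. We choose $e_2\in\{N,N+1\}$ so that $|w|$ is odd.

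The period of $\overline w$ is $23$ units, and the marks of consecutive periods have opposite parities. The marks at $-9,-6,0,3$ have values $m(\gamma)-e^{-(g+o(1))\Delta}$, with $g=4,7,8,5$ respectively. Unmarked positions have values smaller by a fixed amount. Therefore $m_0=m(\overline w)$ lies in $(s,t)$, and it is attained at the marks $c\in23\ZZ$. Moreover,
\begin{equation}\label{eq:slack}
\begin{gathered}
\text{the marks $c-6$ and $c+3$ have values}\\
m_0-e^{-(7+o(1))\Delta}\quad\text{and}\quad m_0-e^{-(5+o(1))\Delta}.
\end{gathered}
\end{equation}

\subsection{Local uniqueness}

\begin{lemma}\label{lem:localunique}
Let $N$ be large. If $m(\theta)=\lambda_0(\theta)$ and $|m(\theta)-m_0|\le e^{-41\Delta}$, then $\theta$ or $\theta^T$ agrees with $\overline w$ on $[-22.9,22.9]$.
\end{lemma}

\begin{proof}
Write $\lambda_0(\theta)=2+x'+y'$ and $m_0=2+x_w+y_w$, where $x'$ and $x_w$ come from the pasts. By Proposition \ref{prop:unique}(ii) and compactness, we may assume that $x'$ begins with $U$ and $y'$ with $V$.

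Suppose that the conclusion fails. Then $|x'-x_w|/|y'-y_w|=1+o(1)$. So the longest common prefix $A$ of $x',x_w$ and the longest common prefix $A'$ of $y',y_w$ satisfy
\begin{equation}\label{eq:AA}
\h(A)-\h(A')=O(1),\qquad\h(A)-\h(A')\in\cE-\cE+o(1).
\end{equation}
They end at $-p+o(1)$ and $p+o(1)$, for some $p\in[0,22.9]$. Let $f(p)$ be the length occupied by copies of $Z_1$ in $[0,p]$, minus that in $[-p,0]$. Then, modulo $\omega$,
\[
\h(A)-\h(A')=\mu_0+j\kappa+j'\kappa_Y+\phi-\phi'-f(p)\tau+o(1).
\]
Here $j'$ is the difference between the numbers of complete copies of $Y$ or $Y^T$ in $A$ and in $A'$. The integer $j$ is the same difference for the blocks $22$ outside these copies. The terms $\phi,\phi'\in\Phi$ account for incomplete blocks. Both $j$ and $j'$ are bounded by an absolute constant, since the blocks $22$ have the same average spacing on both sides.

If neither prefix ends in a copy of $Y$ or $Y^T$, then $\phi,\phi'\in\{0,\kappa'\}$. The right side is then within $O(\sqrt\eps)$ of $\mu+j\kappa+\{0,\pm\kappa'\}$, and \eqref{eq:AA} contradicts \eqref{eq:mu}.

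Otherwise $p$ is within $o(1)$ of one of $3,6,9,14,17,20$. The copies of $Z_1$ occupy $[0,3]$, $[8,10]$ and $[14,17]$ modulo $23$. So the values of $f$ at these six points are $3,3,1,1,3,3$, and \eqref{eq:AA} contradicts \eqref{eq:tau}.
\end{proof}

\subsection{Self-replication and end of the proof of Theorem \ref{thm:local}}

\begin{lemma}\label{lem:replicate}
In Lemma \ref{lem:localunique}, $\theta$ or $\theta^T$ agrees with $\overline w$ on $[0,\infty)$. Consequently, $L\cap(m_0,m_0+e^{-41\Delta})=\emptyset$.
\end{lemma}

\begin{proof}
Let $(p',p)$ be the maximal interval of agreement, so that $p,-p'\ge22.9$. A deviation at distance $g$ from a mark changes its value by $e^{-(g+o(1))\Delta}$. We first prove the following.

\smallskip
$(*)$ \emph{Let $c\in23\ZZ$ satisfy $c-p'\ge42$ and $c-5.9\le p\le c+40.5$. Then the deviation at $p$ lowers the positions which have the parity of the mark $c$.}
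\smallskip

Suppose that it raises them. If $p\le c+0.5$, it raises the mark $c-6$ by at least $e^{-6.6\Delta}$. Otherwise it raises the mark $c$ by at least $e^{-40.6\Delta}$. In both cases the effect of the deviation at $p'$ is negligible in comparison. By \eqref{eq:slack}, we get $m(\theta)>m_0+e^{-41\Delta}$. This proves $(*)$.

Take $c=23$ in $(*)$. It shows that a deviation at $p\le63$ raises $\lambda_0$. The symmetric argument, with the marks $-20$ and $-23$, shows that a deviation at $p'\ge-63$ also raises $\lambda_0$. So the two effects cannot cancel, and $|\lambda_0(\theta)-m_0|\le e^{-41\Delta}$ gives $p,-p'\ge40.9$.

Suppose that $p<\infty$. Let $c\le p+5.9$ be the largest element of $23\ZZ$ whose mark has the parity raised by the deviation at $p$. Then $p<c+40.1$, so $c\ge23$. This contradicts $(*)$. Hence $p=\infty$.

In particular, a periodic sequence with Markov value within $e^{-41\Delta}$ of $m_0$ has Markov value $m_0$. This gives the last assertion.
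\end{proof}

It remains to find points of $M$ in this gap. Keep $\overline w$ from the position $4$ on, that is, from the beginning of the second block of $Z_0^5$. Replace what precedes it by
\[
X\,W_B\,1^N22\,1^e22,
\]
with $X$ as in \eqref{eq:WB}. Choose $e\in\{N\pm2\}$ so that the deviation raises the mark $46$.

The marks $14,17,23,26$ are then lowered. The mark $46$ gets the value $m_0+e^{-(42+o(1))\Delta}$. Every other mark either stays below $m_0$ or exceeds it by much less. By \eqref{eq:WB}, the positions of the new past have values at most $s+o(1)$, which is less than $m_0$. So the Markov value is attained at the mark $46$, and by Lemma \ref{lem:replicate} it belongs to $(M\setminus L)\cap(t_0,t_1)$.

As $X$ varies, these values form a M\"obius image of $K(B^T)$. Therefore
\[
\dim_H((M\setminus L)\cap(t_0,t_1))\ge\dim_HK(B)>D(t_1)-\eta.
\]
Letting $\eta\to0$ proves Theorem \ref{thm:local}, and with it the lower bound in Theorem \ref{thm:main}.\qed

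\end{document}
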